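# Exact long-horizon asymptotics for nonlinear optimal stopping and Dynkin games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klimsiak and Rozkosz bounded the gap between the finite- and infinite-horizon values of a nonlinear stopping problem by the semigroup killed outside the whole domain, and asked for a two-barrier version. We prove two-sided bounds, for one or two barriers, in which the process is also killed near the contact set. For ultracontractive processes we deduce the exact exponential rate and the limiting profile, with no regularity assumption on the free boundary. We then find an asymptotic equivalent of the gap and, for optimal stopping, a necessary and sufficient condition for purely exponential decay. This condition can fail for a polynomial payoff. We also find the exact asymptotics of the American put in exponential Lévy models.

## 1. Setting and previous results

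Let $X$ be a Borel right process, $D$ an open set and $\tau$ the exit time from $D$. Let $P^D_t$ and $R^D$ be the semigroup and potential operator of $X$ killed at $\tau$. The data are:

- a driver $g(x,y)$, continuous and nonincreasing in $y$;
- barriers $h\le\bar h$ with $h(X),\bar h(X)$ càdlàg, where $h\equiv-\infty$ or $\bar h\equiv+\infty$ is allowed;
- a boundary payoff $\psi$, with $\psi(X_\tau)=0$ on $\{\tau=\infty\}$;
- a terminal payoff $\varphi$, with $h\le\varphi\le\bar h$.

Let $V_T$ be the value with time $T$ to go, so that $V_0=\varphi$. Put $V=V_\infty$ and
$$u_T=V-V_T .$$
Our standing hypothesis is the reflected BSDE description of these functions.

**(R)** Each $V_T$, $0<T\le\infty$, is measurable and satisfies $h\le V_T\le\bar h$. Under every $P_x$, $x\in D$, the process
$$Y_s=V_{T-s}(X_s)1_{\{s<\tau\}}+\psi(X_\tau)1_{\{s\ge\tau\}},\qquad s\le T,$$
is càdlàg and of class (D), and
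$$Y_s=Y_0-\int_0^{s\wedge\tau}g(X_r,Y_r)\,dr-K^+_s+K^-_s+N_s .$$
Here $N$ is a local martingale, and $K^\pm$ are predictable increasing processes, null at $0$ and constant after $\tau$. The measure $dK^+$ is carried by $\{Y_-=h(X)_-\}$, and $dK^-$ by $\{Y_-=\bar h(X)_-\}$. For $T=\infty$, $Y_s\to\psi(X_\tau)$ and $K^\pm$ are additive functionals.

For optimal stopping ($\bar h\equiv\infty$), the hypotheses of the main theorem of [KR] give this description, by [KR, Theorems 2.5, 2.6, 4.4]. For two barriers it is the description of the value of the nonlinear Dynkin game under Mokobodzki's condition; see [K, §§2, 5, 6] and [KRz, §6]. Additivity costs nothing: take $dK^\pm$ mutually singular, and use that the canonical decomposition of an additive special semimartingale is additive [CJPS, §3].

**Previous results.** The best general results I know are [KR, Theorems 4.6 and 5.1], for one barrier. They concern
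$$V_T^*(x)=\sup_{\alpha\le T}E_x\big[|u_{T-\alpha}|(X_\alpha);\ \alpha<\tau\big].$$
They show that $V_T^*\to0$ if $P_T^D|\varphi|\to0$. With $\gamma(x)=E_x\psi(X_\tau)$, they give
$$|u_T|\le V_T^*\le P_T^D\Big(|\gamma-\varphi|+R^D|g(\cdot,\gamma)|+\sup_{\sigma\le\tau}E_\cdot|\gamma-h|(X_\sigma)\Big).\tag{1}$$
For bounded American payoffs in Lévy models, [KR, Theorem 6.1] gives $u_T\le2\|h\|_\infty e^{-rT}$. That paper has no lower bounds and poses the two-barrier case as a problem.

More is known in special models. For the Black–Scholes put, sharp long-time estimates are due to Ahn, Choe and Lee [ACL] and to Chen, Cheng and Chadam [CCC]. Colombo, Spolaor and Velichkov [CSV] prove rates for parabolic obstacle problems for the Laplacian. For the related Stefan problem with small smooth data, Hadžić and Shkoller [HS] prove decay at nearly the rate of the first Dirichlet eigenvalue.

## 2. New results

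We state results for $V-V_T$. Results for $V_T-V$ follow from the symmetry
$$(g(x,y),h,\bar h,\varphi,\psi)\mapsto(-g(x,-y),-\bar h,-h,-\varphi,-\psi).$$

Let $A$ be the process $K^-$ for $T=\infty$. For optimal stopping, $A\equiv0$. Put
$$W_s=(V-h)(X_s)1_{\{s<\tau\}},\qquad I_t=\inf_{s\le t}W_s .$$
Call $c\ge0$ *admissible* if $\int_0^{t\wedge\tau}c(X_s)\,ds<\infty$ a.s. for all $t$. For $p\ge0$ and $q\in[0,\infty]$ define
$$Q_t^{p,q}v(x)=E_x\Big[e^{-\int_0^tc(X_s)ds}\,e^{-A_t/q}\,v(X_t);\ I_t>p\Big],$$
where $e^{-A_t/0}$ means $1_{\{A_t=0\}}$. Write
$$G(x,z)=g(x,V(x)-z)-g(x,V(x)),$$
which is nonnegative for $z>0$.

### General processes

**Theorem 1.** Assume (R). Let $T,\delta\ge0$ and $t>0$, and let $c$ be admissible.

(a) Let $\varepsilon\in(0,\infty]$. If $u_T\le\varepsilon$ and $G(x,z)\ge c(x)z$ for all real $z\in(0,\varepsilon]$, then
$$u_{T+t}^+\le Q_t^{\delta,\varepsilon}u_T^++\delta .$$

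(b) Let $\varepsilon\in(0,\infty)$. If $u_T\ge0$ and $G(x,z)\le c(x)z$ for $z\in(0,\varepsilon]$, then
$$u_{T+t}\ge Q_t^{\varepsilon,\delta}(u_T\wedge\varepsilon)-\delta .$$

The choice $c=0$, $\delta=0$, $\varepsilon=\infty$ is always allowed in (a). It gives
$$(V-V_T)^+(x)\le E_x\big[(V-\varphi)^+(X_T);\ I_T>0\big].\tag{2}$$

**Corollary 2.** Assume (R), with one or two barriers. Then
$$V_T^*=P_T^D|V-\varphi|,$$
and $V_T^*(x)\to0$ if and only if $P_T^D|\varphi|(x)\to0$. Moreover,
$$|V-\gamma|(x)\le R^D|g(\cdot,\gamma)|(x)+\sup_\sigma E_x\big[\big((h-\gamma)^++(\gamma-\bar h)^+\big)(X_\sigma);\ \sigma<\tau\big].$$

This contains (1) and gives its two-barrier version. It also shows that (2) is at least as strong as any bound on $(V-V_T)^+$ obtained through $V_T^*$.

### Exact asymptotics

We now add two assumptions. The first is ultracontractivity, as in [KR, §5.3].

**(U)** There are a finite measure $m$ on $D$ and $b<\infty$ such that $P_1^D(x,\cdot)\le b\,m$ and $P_x(\tau<\infty)=1$ for all $x\in D$. Also $u_0\in L^1(m)$.

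**(L)** There are an admissible $c$ and a nondecreasing $\mu$ with $\mu(0+)=0$ such that $|G(x,z)-c(x)z|\le\mu(z)z$ for all $x\in D$ and all small $z>0$.

Thus $c=-\partial_yg(\cdot,V)$. We use this $c$ from now on, and write $Q_t=Q_t^{0,0}$, $Q^{p,q}=Q_1^{p,q}$ and $Q=Q_1$. Let $e^{-\Lambda(p,q)}$ be the spectral radius of $Q^{p,q}$ on $L^2(m)$, and put
$$\lambda=\Lambda(0,0)\in(0,\infty],\qquad\Lambda(\varepsilon)=\Lambda(\varepsilon,\varepsilon).$$
For optimal stopping, $\lambda$ and $\Lambda(\varepsilon)$ are the principal eigenvalues, with potential $c$, of the regions $\{V>h\}$ and $\{V>h+\varepsilon\}$.

For the finer results we assume a simple leading eigenvalue.

**(S)** $\varphi\le V$. The number $\rho=e^{-\lambda}$ is positive, is an algebraically simple eigenvalue of $Q$, and is the only eigenvalue of modulus $\rho$. Its right and left eigenfunctions $\eta,\hat\eta\ge0$, normalised by $\langle\hat\eta,\eta\rangle=1$, satisfy $\langle\hat\eta,u_0\rangle>0$.

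We take the version of $\eta$ with $Q\eta=\rho\eta$ everywhere. Suppose the kernel of $Q$ is a.e. positive on some $C\times C$ and zero elsewhere. Then (S) holds by Jentzsch's theorem [S, V.6.6], provided $\varphi\le V$ and $m(C\cap\{\varphi<V\})>0$.

**Theorem 3.** Assume (R), (U) and (L).

(a) We have
$$\limsup_{T\to\infty}T^{-1}\log\sup_D(V-V_T)^+\le-\lambda .$$
If $\varphi\le V$, and $\varphi<V$ $m$-a.e. on $\{V>h\}$, then the limit exists and equals $-\lambda$. This includes the case $\varphi=h$.

(b) Assume also (S), and put $a(T)=\langle\hat\eta,u_T\rangle$. Then
$$\frac{V(x)-V_T(x)}{a(T)}\to\eta(x)$$
boundedly, for every $x\in D$. Moreover, $a(T+s)/a(T)\to e^{-\lambda s}$ for each $s>0$.

To identify $a(T)$, define
$$\omega(\varepsilon)=\int_DE_x\Big[1_{\{0<I_1\le\varepsilon\}}+e^{-A_1/\varepsilon}1_{\{A_1>0,\,I_1>0\}}\Big]\,m(dx).$$
This function is bounded and nondecreasing, and $\omega(0+)=\omega(0)=0$.

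**Theorem 4.** Assume (R), (U), (L), (S) and $\int_{0+}\mu(\varepsilon)\,d\varepsilon/\varepsilon<\infty$.

(a) If $\int_{0+}\omega(\varepsilon)^2\,d\varepsilon/\varepsilon<\infty$, then for a fixed large $t_0$ and some $\kappa\in(0,\infty)$,
$$a(T)\sim\kappa\exp\Big(-\int_{t_0}^T\Lambda(e^{-\lambda t})\,dt\Big).$$
If $\int_{0+}\omega(\varepsilon)\,d\varepsilon/\varepsilon<\infty$, then $e^{\lambda T}a(T)$ has a finite positive limit.

(b) If $A\equiv0$, then $e^{\lambda T}a(T)$ always has a finite limit. This limit is positive **if and only if**
$$\int_{0+}(\Lambda(\varepsilon)-\lambda)\,\frac{d\varepsilon}{\varepsilon}<\infty.\tag{3}$$

Section 7 shows that, in a fixed domain, $\lambda$ can exceed the exponent given by (1) by any amount. It also gives a polynomial payoff for planar Brownian motion for which $a(T)\sim\kappa T^{-\beta}e^{-\lambda T}$, with an explicit $\beta\approx2.566$.

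### The American put

Here (U) fails. Let $X$ be a real Lévy process with nonzero Gaussian part, as in [KR, §6], and let $r>0$. Put
$$h(x)=(1-e^x)^+,\qquad V_T(x)=\sup_{\sigma\le T}E_xe^{-r\sigma}h(X_\sigma).$$
The perpetual exercise region is a half-line $(-\infty,x_*]$, on which $V_T=V$. Let $\theta_*$ minimise $\Psi(\theta)=\log E_0e^{\theta X_1}\in(-\infty,\infty]$, and put $\lambda=r-\Psi(\theta_*)$. Then $\lambda>r$ unless $\theta_*=0$.

**Theorem 5.** For every $x>x_*$, we have $T^{-1}\log(V-V_T)(x)\to-\lambda$. If $\theta_*$ is interior to $\{\Psi<\infty\}$, there is $\kappa\in(0,\infty)$ such that
$$V(x)-V_T(x)\sim\kappa\,e^{\theta_*x}H(x-x_*)\,T^{-3/2}e^{-\lambda T}\qquad(x>x_*).$$
Here $H$ is the descending ladder renewal function of the Esscher transform of $X$ with parameter $\theta_*$.

**Scope and methods.** When $V-\varphi$ changes sign, we obtain only upper bounds. The proof of Theorem 3(b) uses a Perron-type cone argument. The proof of Theorem 4 is modelled on the asymptotic integration theorems of Levinson and Hartman–Wintner.

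## 3. Proofs of Theorem 1 and Corollary 2

Fix $x$. Let $Y$ and $Y'$ be the processes in (R) for the horizons $\infty$ and $T+t$. On $[0,t]$ put
$$Z_s=Y_s-Y'_s=u_{T+t-s}(X_s)1_{\{s<\tau\}}.$$
Then $Z\le W$, and
$$dZ=1_{\{s<\tau\}}G(X,Z)\,ds+dA+dK'^+-dK^+-dK'^-+d(N-N').\tag{4}$$

**Proof of Theorem 1(a).** Fix a stopping time $\alpha\le t$ and $\delta'>0$. Put
$$\sigma=\inf\{s\ge\alpha:Z_s\le\delta'\}\wedge t .$$
On $(\alpha,\sigma]$ we have $Y_->Y'_-$. Hence $Y_-$ is strictly above the lower barrier and $Y'_-$ is strictly below the upper one. So $dK^+=dK'^-=0$ there.

By (4), $Z$ is a local submartingale of class (D) on $[\alpha,\sigma]$. Since $Z_\sigma\le\delta'+Z_t^+$, letting $\delta'\downarrow0$ and using symmetry gives
$$Z_\alpha^\pm\le E_x[Z_t^\pm\mid\mathcal F_\alpha].\tag{5}$$
This step used only (R). Under the hypothesis of (a), it shows that $Z\le\varepsilon$.

Now take $\alpha=0$ and $\delta'>\delta$, and put $\Gamma_s=\exp(-\int_0^{s\wedge\tau}c(X_r)\,dr)$. By (4),
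$$\Xi=\Gamma Z-\int_0^\cdot\Gamma\,dA$$
is a local submartingale on $[0,\sigma]$. So is $\Xi^+$, which is dominated by $|Z|$. Hence $Z_0^+\le E_x\Xi_\sigma^+$.

If $Z>\delta'$ throughout $[0,t]$, then $\sigma=t$, $I_t>\delta$ and $\Xi_\sigma\le\Gamma_t(Z_t-A_t)$. Otherwise $\Xi_\sigma\le\delta'$. Therefore
$$Z_0^+\le\delta'+E_x\big[\Gamma_t(Z_t-A_t)^+;\ I_t>\delta\big].$$
For $z\le\varepsilon$ and $y\ge0$ we have $(z-y)^+\le z^+e^{-y/\varepsilon}$. Letting $\delta'\downarrow\delta$ proves (a).

**Proof of Theorem 1(b).** By (5), $Z\ge0$. It suffices to treat $\delta>0$ and then let $\delta\downarrow0$. Fix $\varepsilon'>\varepsilon$ and put
$$\sigma=\inf\{s:Z_s>\varepsilon\ \text{or}\ W_s<\varepsilon'\}\wedge t .$$
On $(0,\sigma]$ we have $Y'_--h(X)_-=W_--Z_->0$, so $dK'^+=0$.

The process $B=e^{-A/\delta}$ is predictable and nonincreasing, so
$$d(B\Gamma Z)=B\,d(\Gamma Z)+(\Gamma Z)_-\,dB .$$
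By (4), $B\Gamma Z-\int_0^\cdot B\Gamma\,dA$ is a local supermartingale on $[0,\sigma]$. It is bounded below because $\int_0^\infty B\,dA\le\delta$. Hence
$$Z_0\ge E_x[B_\sigma\Gamma_\sigma Z_\sigma]-\delta .$$
On $\{I_t\ge\varepsilon'\}$, either $\sigma=t$ or $Z_\sigma\ge\varepsilon$. In both cases $B_\sigma\Gamma_\sigma Z_\sigma\ge B_t\Gamma_t(Z_t\wedge\varepsilon)$. Let $\varepsilon'\downarrow\varepsilon$. ∎

**Proof of Corollary 2.** By (5), the supremum defining $V_T^*$ is attained at $\alpha=T$. This gives the identity. Since $Y$ is of class (D) and $Y_T1_{\{T<\tau\}}\to0$, we have $P_T^D|V|(x)\to0$. This gives the equivalence.

For the last bound we may assume $R^D|g(\cdot,\gamma)|(x)<\infty$. Put
$$Z_s=Y_s-E_x[\psi(X_\tau)\mid\mathcal F_s],\qquad\sigma=\inf\{s:Z_s\wedge W_s\le\delta\}\wedge n .$$
At stopping times before $\tau$, the conditional expectation equals $\gamma(X)$. On $(0,\sigma]$ we have $dK^+=0$, and $g(X,Y)\le g(X,\gamma(X))$ a.e. Thus
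$$Z_0\le E_xZ_\sigma+R^D|g(\cdot,\gamma)|(x).$$
Also $Z_\sigma\le\delta+(h-\gamma)^+(X_\sigma)1_{\{\sigma<\tau\}}+|Z_n|$, and $E_x|Z_n|\to0$. Let $n\to\infty$ and $\delta\downarrow0$, and use symmetry. ∎

## 4. Perturbation of the principal eigenfunction

Assume (U) and (L). By (5), $|u_t|\le P_t^D|u_0|$. We also have
$$P_1^D|u_0|\le b\|u_0\|_1,\qquad\sup_DP^D_{t+1}1\le b\|P_t^D1\|_1\to0 .$$
Hence $\|P_t^D\|_{L^2\to L^2}\to0$, which gives $\lambda>0$. It also follows that
$$M_t:=\sup_Du_t^+$$
is finite for $t\ge1$ and tends to $0$. By (5) it is nonincreasing, and $u_t\ge0$ if $\varphi\le V$.

Apply Theorem 1 with the potentials $(c-\mu(\varepsilon))^+$ and $c+\mu(\varepsilon)$. For small $\varepsilon$ we obtain
$$u_{t+s}^+\le e^{s\mu(\varepsilon)}Q_s^{\delta,\varepsilon}u_t^++\delta\qquad\text{if }M_t\le\varepsilon,\tag{6}$$
$$u_{t+s}\ge e^{-s\mu(\varepsilon)}Q_s^{\varepsilon,\delta}(u_t\wedge\varepsilon)-\delta\qquad\text{if }\varphi\le V.\tag{7}$$

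For $\pi=(p,q)$, the operator $Q^\pi$ has a kernel $0\le k_\pi\le b$ with respect to $m$. The definition of $\omega$ gives
$$\|k_\pi-k_{\pi'}\|_{L^1(m\otimes m)}\le\Delta(\pi,\pi'):=|\omega(p)-\omega(p')|+|\omega(q)-\omega(q')|.\tag{8}$$
So $Q^\pi\to Q$ in Hilbert–Schmidt norm as $\pi\to0$.

We use three standard facts about compact operators [Ka, Ch. IV; S, Ch. V]:

- The spectral radius is continuous in operator norm.
- An isolated simple eigenvalue and its spectral projection are continuous in operator norm.
- If a positive operator has positive spectral radius, that radius is an eigenvalue with nonnegative left and right eigenfunctions (Krein–Rutman).

In particular, $\Lambda(\pi)\to\lambda$. Under (S), for small $\pi$ the eigenvalue $\rho_\pi=e^{-\Lambda(\pi)}$ has nonnegative eigenfunctions $\eta_\pi\to\eta$ and $\hat\eta_\pi\to\hat\eta$ in $L^2$, with $\langle\hat\eta_\pi,\eta\rangle=1$. They are uniformly bounded because $k_\pi\le b$.

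The Hilbert–Schmidt estimate gives errors of order $\Delta^{1/2}$. We need errors of order $\Delta$, because these telescope along monotone parameters.

**Lemma 6.** Under (S), for small $\pi$ and $\pi'$,
$$|\Lambda(\pi)-\Lambda(\pi')|+\|\hat\eta_\pi-\hat\eta_{\pi'}\|_1\le C\Delta(\pi,\pi').$$

*Proof.* Write $\Delta=\Delta(\pi,\pi')$. The eigenvalue bound follows from (8) and the identity
$$(\rho_\pi-\rho_{\pi'})\langle\hat\eta_\pi,\eta_{\pi'}\rangle=\langle\hat\eta_\pi,(Q^\pi-Q^{\pi'})\eta_{\pi'}\rangle .$$

Let $S_\pi$ be the adjoint of $Q^\pi$. Then
$$\|S_\pi\|_{L^1\to L^1}\le1,\qquad\|S_\pi\|_{L^1\to L^\infty}\le b,\qquad\|S_\pi-S_{\pi'}\|_{L^\infty\to L^1}\le\Delta .$$
Put $f=\hat\eta_\pi-\hat\eta_{\pi'}$. We have $S_\pi f=\rho_\pi f+\zeta$, where
$$\zeta=(\rho_\pi-\rho_{\pi'})\hat\eta_{\pi'}+(S_{\pi'}-S_\pi)\hat\eta_{\pi'},\qquad\|\zeta\|_1\le C\Delta .$$
Substituting $f=\rho_\pi^{-1}(S_\pi f-\zeta)$ gives
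$$\|(S_\pi-S_0)f\|_1\le C\Delta(\pi,0)\|f\|_1+C\Delta .$$
Therefore, as $\pi\to0$,
$$\|(S_0-\rho)f\|_1\le o(1)\|f\|_1+C\Delta.\tag{9}$$

By (S) and the boundedness of $S_0:L^1\to L^2$, there is $\rho_0<\rho$ such that $\|S_0^nv\|_1\le C\rho_0^n\|v\|_1$ whenever $\langle v,\eta\rangle=0$. Since $\langle f,\eta\rangle=0$,
$$f=-\sum_{n\ge0}\rho^{-n-1}S_0^n(S_0-\rho)f .$$
Hence $\|f\|_1\le C\|(S_0-\rho)f\|_1$. Insert (9) and absorb the $o(1)$ term. ∎

## 5. Proof of Theorem 3

**(a)** Fix a small $\varepsilon$ and a time $t_0$ with $M_{t_0}\le\varepsilon$. Iterating (6) gives
$$u_{t_0+n}^+\le e^{n\mu(\varepsilon)}(Q^{0,\varepsilon})^nu_{t_0}^+ .$$
Since $M_{t+1}\le b\|u_t^+\|_1$ and $M$ is monotone,
$$\limsup T^{-1}\log M_T\le\mu(\varepsilon)-\Lambda(0,\varepsilon).$$
Let $\varepsilon\downarrow0$.

For the lower bound we may assume $\lambda<\infty$. For small $\varepsilon$, let $\chi_\varepsilon\ge0$ be a left eigenfunction of $Q^{\varepsilon,0}$ for its spectral radius. It vanishes a.e. off $\{V>h\}$. With $\delta=0$, the right side of (7) is at most $\varepsilon$, so (7) can be iterated:
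$$\langle\chi_\varepsilon,u_n\wedge\varepsilon\rangle\ge e^{-n(\mu(\varepsilon)+\Lambda(\varepsilon,0))}\langle\chi_\varepsilon,u_0\wedge\varepsilon\rangle .$$
The last pairing is positive by hypothesis. Letting $n\to\infty$ and then $\varepsilon\downarrow0$ gives
$$T^{-1}\log M_T\to-\lambda.\tag{10}$$

**(b)** Under (S), take $\chi_\varepsilon=\hat\eta_{(\varepsilon,0)}\to\hat\eta$. The last pairing is at least $\varepsilon\langle\chi_\varepsilon,u_0\wedge1\rangle$, which is positive for small $\varepsilon$. So (10) holds again.

Use (6) and (7) with $\delta=0$ and $\varepsilon=M_t$. For large $t$,
$$|u_{t+s}-Q_su_t|\le R_{t,s}u_t,\qquad R_{t,s}:=e^{s\mu(M_t)}Q_s^{0,M_t}-e^{-s\mu(M_t)}Q_s^{M_t,0}.\tag{11}$$
The operator $R_{t,s}$ is positive. As $t\to\infty$, $R_{t,s}1\to0$ boundedly and pointwise, and $\|R_{t,1}\|_{L^2\to L^2}\to0$.

Write $u_t=a(t)\eta+y_t$. On $\{y\in L^2:\langle\hat\eta,y\rangle=0\}$ choose an equivalent norm with $\|Qy\|\le\rho_0\|y\|$, where $\rho_0<\rho$. By (11), there are $e_t\to0$ such that
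$$|a(t+1)-\rho a(t)|\le e_t\big(a(t)+\|y_t\|\big),$$
$$\|y_{t+1}\|\le\rho_0\|y_t\|+e_t\big(a(t)+\|y_t\|\big).$$
Choose $\rho_1<\rho$ and $t_0$ so that $\rho_0+2e_t\le\rho_1\le\rho-2e_t$ for $t\ge t_0$. For such $t$, the inequality $\|y_t\|\le a(t)$ passes from $t$ to $t+1$. If it fails at $t$, then $\|y_{t+1}\|\le\rho_1\|y_t\|$.

Suppose it fails at $T$. Then it fails at every $T-n\ge t_0$, so
$$M_{T+1}\le C\|u_T\|_2\le C\rho_1^T,$$
with $C$ independent of $T$. By (10), this is impossible for large $T$.

Thus $z_t=\|y_t\|/a(t)\le1$ for all large $t$, and
$$z_{t+1}\le\frac{\rho_0z_t+2e_t}{\rho-2e_t}.$$
Taking upper limits gives $z_t\to0$. So $u_t/a(t)\to\eta$ in $L^2$ and $a(t+1)/a(t)\to\rho$. Since $a(t)\le CM_t\le C\|u_{t-1}\|_1$, we also have
$$M_t\asymp a(t).\tag{12}$$
By (U), $Qu_t/a(t)\to\rho\eta$ uniformly. So (11) with $s=1$ gives the bounded pointwise convergence.

Finally, $(Q_s)$ is a semigroup because $A$ is additive. Simplicity of $\rho$ forces $Q_s\eta$ to be a multiple of $\eta$. The multiplier is multiplicative in $s$, lies in $[0,1]$, and equals $\rho$ at $s=1$. Hence it is $e^{-\lambda s}$. By (11), $u_{t+s}/a(t)\to e^{-\lambda s}\eta$ boundedly. Pair this with $\hat\eta$. ∎

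## 6. Proof of Theorem 4

**Lemma 7.** Suppose that, for large $t$, the functions $\varepsilon_t,\delta_t$ are positive and nonincreasing, with
$$M_t\le\varepsilon_t\le e^{-\lambda t/2},\qquad\delta_t\le t^{-2}a(t).$$
Then, as $T\to\infty$, uniformly in $n\in\mathbb N$,
$$-\int_T^{T+n}\Lambda(\varepsilon_t,\delta_t)\,dt-o(1)\ \le\ \log\frac{a(T+n)}{a(T)}\ \le\ -\int_T^{T+n}\Lambda(\delta_t,\varepsilon_t)\,dt+o(1).$$

*Proof.* Put $\pi_t=(\delta_t,\varepsilon_t)$, $\Delta_t=\Delta(\pi_t,\pi_{t+1})$ and $\tilde a(t)=\langle\hat\eta_{\pi_t},u_t\rangle$. By Theorem 3, $\tilde a(t)\sim a(t)$. By (6) and Lemma 6,
$$\tilde a(t+1)\le e^{\mu(\varepsilon_t)-\Lambda(\pi_t)}\tilde a(t)+C\delta_t+C\Delta_tM_{t+1}.$$
Lemma 6 and monotonicity also give $|\Lambda(\pi_s)-\Lambda(\pi_t)|\le C\Delta_t$ for $s\in[t,t+1]$. Using (12), we get
$$\log\frac{\tilde a(t+1)}{\tilde a(t)}\le-\int_t^{t+1}\Lambda(\pi_s)\,ds+C\big(\mu(e^{-\lambda t/2})+t^{-2}+\Delta_t\big).$$
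Sum over $t=T,\dots,T+n-1$. The terms $\Delta_t$ telescope to at most $\omega(\varepsilon_T)+\omega(\delta_T)$. The other error terms are bounded by tails of convergent integrals. This proves the upper bound.

The lower bound is proved in the same way, with $\pi_t=(\varepsilon_t,\delta_t)$ and (7) in place of (6). ∎

We also use an elementary fact.

(∗) *If $\sup_{n\in\mathbb N}|F(T+n)-F(T)|\to0$, and $F(T+s)-F(T)\to0$ for every $s>0$, then $F$ has a finite limit at infinity.*

Indeed, the first condition shows that $F_\infty(T)=\lim_nF(T+n)$ exists and that $F-F_\infty\to0$. The second shows that $F_\infty$ is constant.

**Proof of (b).** When $A\equiv0$, we have $\Lambda(p,q)=\Lambda(p)\ge\lambda$. By (10) and (12), Lemma 7 applies with $\varepsilon_t=e^{-\lambda t/2}$ and $\delta_t=e^{-2\lambda t}$. For each $k>0$, the integral $\int^\infty(\Lambda(e^{-kt})-\lambda)\,dt$ is finite exactly when (3) holds.

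If (3) holds, Lemma 7 and Theorem 3(b) show that (∗) applies to $F(T)=\log a(T)+\lambda T$. If (3) fails, use the upper bound of Lemma 7 with starting times in a fixed interval $[T_0,T_0+1]$. It gives $F(T)\to-\infty$. ∎

**Proof of (a).** Put $w(t)=\omega(e^{-\lambda t})$. This function decreases to $0$ and is square integrable.

Pair (11) with $\hat\eta$ and use (8), (10) and (12). For large $t$,
$$\Big|\log\frac{a(t+1)}{a(t)}+\lambda\Big|\le C\big(\mu(e^{-\lambda t/2})+w(t/2)\big).$$
Summing gives
$$|\log a(t)+\lambda t|\le C\Big(1+\int_0^tw\Big).$$
For a large constant $C_0$, set
$$\ell(t)=C_0\Big(\log t+\int_0^tw\Big),\qquad\varepsilon_t=e^{-\lambda(t-\ell(t))},\qquad\delta_t=e^{-\lambda(t+\ell(t))}.$$
Since $\ell'(t)\to0$, these satisfy the hypotheses of Lemma 7. By Lemma 6, both $\Lambda(\varepsilon_t,\delta_t)$ and $\Lambda(\delta_t,\varepsilon_t)$ differ from $\Lambda(e^{-\lambda t})$ by at most
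$$C\big[w(t-\ell(t))-w(t+\ell(t))\big].$$

We show that this is integrable. Let $\nu=-dw$, and take $t_1$ large enough that $\ell(t)\le t/2$ for $t\ge t_1$. For such $t$, the inequality $|t-s|\le\ell(t)$ implies $t\le2s$, and hence $|t-s|\le\ell(2s)$. Two applications of Fubini's theorem give
$$\begin{aligned}\int_{t_1}^\infty\big[w(t-\ell(t))-w(t+\ell(t))\big]\,dt&\le2\int_{[t_1/2,\infty)}\ell(2s)\,\nu(ds)\\&\le C+C\int_{t_1/2}^\infty\Big(\frac1s+w(s)\Big)w(s)\,ds .\end{aligned}$$
The right side is finite by Cauchy–Schwarz.

By Lemma 7 and Theorem 3(b), (∗) now applies to
$$F(T)=\log a(T)+\int_{t_0}^T\Lambda(e^{-\lambda t})\,dt .$$
The last assertion of (a) follows from $|\Lambda(\varepsilon)-\lambda|\le C\omega(\varepsilon)$. ∎

## 7. Two examples

Here $X$ is Brownian motion, $D$ is a bounded smooth domain and $m$ is Lebesgue measure. We take $\bar h\equiv\infty$, $\varphi=h$ and $g=0$.

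**Example 1: purely exponential decay.** Suppose $V-h$ is bounded and continuous, and is positive exactly on a Lipschitz domain $O$. Suppose also that $V-h\ge c_0\operatorname{dist}(\cdot,O^c)^k$ for some $c_0,k>0$. Then (S) holds.

A path with $0<I_1\le\varepsilon$ stays in $O$ and visits $\{V-h\le\varepsilon\}$ during one half of $[0,1]$. Time reversal and the strong Markov property give
$$\omega(\varepsilon)\le2m(D)\sup_{y\in O,\ (V-h)(y)\le\varepsilon}P_y(\tau_O>1/2).$$
By the uniform exterior cone condition, this is $O(\varepsilon^\alpha)$ for some $\alpha>0$. Theorem 4(a) gives
$$V(x)-V_T(x)\sim\kappa\,\eta(x)\,e^{-\lambda_1(O)T},\qquad x\in O,$$
where $\lambda_1$ denotes the first Dirichlet eigenvalue of $-\frac12\nabla^2$.

By Corollary 2, the bound (1) decays no faster than $e^{-\lambda_1(D)T}$. Every Lipschitz subdomain $O$ occurs: take $\psi=0$ and $h=-\operatorname{dist}(\cdot,O^c)$, so that $V=0$. The gain in the exponent is therefore unbounded.

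**Example 2: a power correction.** Let $D$ be the unit disc in $\mathbb R^2$, $\psi=0$ and $h(x)=-|x|^2(1-|x|^2)$. Let $j$ be the first zero of the Bessel function $J_0$. We claim that, for $0<|x|<1$,
$$V(x)-V_T(x)\sim\kappa\,J_0(j|x|)\,T^{-\beta}e^{-j^2T/2},\qquad\beta=\frac4{j^2J_1(j)^2}\approx2.566 .$$

Here $V=0$, and the contact set $\{0\}$ is polar. So (S) holds with $\lambda=j^2/2$, and $\eta$ is proportional to $J_0(j|x|)$ away from the origin.

Put $L=\log(1/\varepsilon)$. The set $\{V-h>\varepsilon\}$ is an annulus with radii $r_1\sim\sqrt\varepsilon$ and $r_2=1-O(\varepsilon)$. The inner disc contributes to $\omega(\varepsilon)$ at most the mean area of the Wiener sausage of radius $r_1$ at time $1$, which is $O(1/L)$ [Sp]. The outer layer contributes a power of $\varepsilon$, as in Example 1. Hence $\omega(\varepsilon)=O(1/L)$, and Theorem 4(a) applies.

Write $\Lambda(\varepsilon)=z^2/2$. By Lemma 6, $z-j=O(1/L)$. The eigenvalue equation for the annulus is
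$$J_0(zr_2)\,Y_0(zr_1)=Y_0(zr_2)\,J_0(zr_1),$$
where $Y_0$ is the Bessel function of the second kind. We have
$$Y_0(zr_1)=-\frac L\pi+O(1),\qquad J_0'(j)=-J_1(j),\qquad Y_0(j)=\frac2{\pi jJ_1(j)}.$$
These give
$$z-j=\frac2{jJ_1(j)^2L}+O(L^{-2}).$$
Thus $\Lambda(e^{-\lambda t})=\lambda+\beta/t+O(t^{-2})$, and the claim follows.

## 8. Proof of Theorem 5

We use three known results.

1. The functions $V(x)$ and $V_T(x)$ are continuous. The processes $e^{-rs}V(X_s)$ and $e^{-rs}V_{T-s}(X_s)$ are supermartingales. Each is a martingale until the corresponding value first equals $h(X)$ [PS, §2].

2. Let $\underline X$ be the infimum of $X$, started at $0$, up to an independent exponential time of rate $r$. Mordecki [M] proved that
$$V(x)=E\big(1-e^{x-x_*+\underline X}\big)^+,\qquad e^{x_*}=Ee^{\underline X}.$$
Since $\underline X$ has support $(-\infty,0]$, Jensen's inequality shows that $V>h$ exactly on $(x_*,\infty)$.

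3. Let $\tau_\delta=\inf\{s>0:X_s\le\delta\}$. Suppose that under $P^*$ the Lévy process $X$ has mean zero, a nonzero Gaussian part, and finite exponential moments near $0$. By [H, Lemma A(a)], in the form given in [LX, Proposition 3.1(2)], there is $c_*>0$ such that
$$s^{3/2}E_x^*[v(X_s);\ s<\tau_0]\to c_*H(x)\int_0^\infty v(y)\hat H(y)\,dy\tag{13}$$
for $x>0$ and $v(y)=e^{-\alpha y}$, $\alpha>0$. Here $H$ and $\hat H$ are the descending and ascending ladder renewal functions. They are continuous, increasing and subadditive, vanish at $0$, and are positive on $(0,\infty)$.

By the continuity theorem for Laplace transforms, (13) extends to continuous $v$ with $|v(y)|\le Ce^{-\alpha y}$.

Translate so that $x_*=0$. By fact 1, the process $e^{-rs}u_{T-s}(X_s)\ge0$ is a submartingale until $\tau_0$, where it vanishes. It is a supermartingale until $V_{T-s}(X_s)$ first equals $h(X_s)$.

**Upper bound.** For $x>0$, the submartingale property gives
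$$u_{t+s}(x)\le e^{-rs}E_x[u_t(X_s);\ s<\tau_0].\tag{14}$$
Whenever $\Psi(\theta)\le r$, we have
$$u_t(y)\le V(y)\le E_ye^{-r\tau_0}\le e^{\theta y}\qquad(y>0).\tag{15}$$
The last inequality is trivial for $\theta\ge0$. For $\theta<0$ it follows by stopping the supermartingale $e^{\theta X_s-rs}$. Since $\Psi(\theta_*)\le0$, (14) and (15) give
$$u_T(x)\le e^{\theta_*x-\lambda T}.\tag{16}$$

**Lower bound.** Stopping at the optimal time for $V_t$ gives
$$u_t(y)\ge e^{-rt}E_y\Big[\inf_{s\le t}(V-h)(X_s)\Big]>0\qquad(y>0).$$
The expectation is positive because $X$ stays near $y$ on $[0,t]$ with positive probability.

Fix $0<\delta<x$. For $t>0$ we have $V_t>0$ everywhere. On the compact set $[\delta,\infty)\cap\operatorname{supp}h$, (16) shows that $V_t\to V>h$ uniformly. So there is $t_\delta$ such that $V_t>h$ on $[\delta,\infty)$ for $t\ge t_\delta$. The supermartingale property now gives
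$$u_{t+s}(x)\ge e^{-rs}E_x[u_t(X_s);\ s<\tau_\delta]\qquad(t\ge t_\delta).\tag{17}$$

**The case of an interior minimiser.** Let $P^*$ be the Esscher transform with parameter $\theta_*$. It satisfies the assumptions of fact 3. Put $v_t(y)=e^{\lambda t-\theta_*y}u_t(y)$. Then (14) and (17) become
$$E_x^*[v_t(X_s);\ s<\tau_\delta]\le v_{t+s}(x)\le E_x^*[v_t(X_s);\ s<\tau_0],\tag{18}$$
where the left inequality requires $t\ge t_\delta$.

For small $\alpha>0$, (15) applies with $\theta=\theta_*-\alpha$. So $v_t(y)\le e^{\lambda t-\alpha y}$. By the right inequality in (18) and the invariance of Lebesgue measure,
$$\int_0^\infty v_t\le\int_0^\infty v_0\le1/\alpha .$$

Put $\kappa=\inf_tc_*\int_0^\infty v_t\hat H<\infty$. By (13) and (18),
$$\limsup_{T\to\infty}T^{3/2}v_T(x)\le\kappa H(x).$$
For $t\ge t_\delta$, (13), (18) and the subadditivity of $\hat H$ give
$$\begin{aligned}\liminf_{T\to\infty}T^{3/2}v_T(x)&\ge c_*H(x-\delta)\int_\delta^\infty v_t(y)\hat H(y-\delta)\,dy\\&\ge H(x-\delta)\Big(\kappa-\frac{c_*\hat H(\delta)}\alpha\Big).\end{aligned}$$
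The first of these lower bounds is positive, so $\kappa>0$. Letting $\delta\downarrow0$ in the second proves the asymptotic formula.

**The exponent in general.** For $n\ge1$, let $\Psi_n(\theta)$ be the logarithm of
$$E_0\big[e^{\theta X_1};\ \text{no jump on }[0,1]\text{ exceeds }n\text{ in modulus}\big].$$
These functions are finite, continuous and coercive, and they increase to $\Psi$. Hence $\min\Psi_n\uparrow\min\Psi$.

In (17), keep only the paths with no such jump on $[0,s]$. Bound $u_t$ below by a nonzero, nonnegative continuous function with compact support in $(\delta,\infty)$. Then apply (13) to the truncated process, tilted by the minimiser of $\Psi_n$. This gives
$$\liminf_{T\to\infty}T^{-1}\log u_T(x)\ge-r+\min\Psi_n .$$
Let $n\to\infty$ and combine with (16). ∎
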